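# A short proof of global compactness for the fractional p-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Brasco, Squassina and Yang that decomposes Palais–Smale sequences of the critical fractional $p$-Laplace functional into bubbles. The proof covers all $1<p<\infty$ and $0<s<1$ with $sp<N$, sign-changing sequences, and arbitrary potentials in $L^{N/sp}$. Beyond basic real and functional analysis, it uses only Rellich's theorem and the Brezis–Lieb lemma.

## 1. The theorem and previous proofs

Let $1<p<\infty$, $0<s<1$, $sp<N$, and put

$$q=\frac{Np}{N-sp},\qquad \alpha=\frac Nq,\qquad \delta u(x,y)=\frac{u(x)-u(y)}{|x-y|^{s+N/p}},\qquad [u]=\|\delta u\|_{L^p(\mathbb R^{2N})}.$$

Let $D=\{u\in L^q(\mathbb R^N):[u]<\infty\}$, with norm $[\,\cdot\,]$. For an open set $E$, let $D(E)$ consist of the $u\in D$ that vanish a.e. outside $E$. This is the space $D_0^{s,p}(E)$ of [4].

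Let $\Omega\subset\mathbb R^N$ be a bounded open set with $C^1$ boundary. Let $\mu>0$, and let $a\in L^{N/sp}(\Omega)$ be extended by zero. Define

$$I_\infty(u)=\frac1p[u]^p-\frac\mu q\|u\|_q^q\quad\text{on }D,\qquad I(u)=I_\infty(u)+\frac1p\int a|u|^p\quad\text{on }D(\Omega).$$

With $J_t(\tau)=|\tau|^{t-2}\tau$, their derivatives are

$$\langle I_\infty'(u),\varphi\rangle=\iint J_p(\delta u)\,\delta\varphi-\mu\int J_q(u)\varphi,\qquad \langle I'(u),\varphi\rangle=\langle I_\infty'(u),\varphi\rangle+\int aJ_p(u)\varphi .$$

Critical points of $I$ are the weak solutions in $D(\Omega)$ of $(-\Delta)_p^su+a|u|^{p-2}u=\mu|u|^{q-2}u$. We say that $v$ *solves the limit problem in $E$* if $v\in D(E)$ and $\langle I_\infty'(v),\varphi\rangle=0$ for all $\varphi\in D(E)$.

The rescalings

$$g_{z,\lambda}u(x)=\lambda^{-\alpha}u\Big(\frac{x-z}{\lambda}\Big),\qquad (z,\lambda)\in\mathbb R^N\times(0,\infty),$$

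form a group $G$ that preserves both $[\,\cdot\,]$ and $\|\cdot\|_q$. We write $g_{z_n,\lambda_n}\to\infty$ if $|z_n|+|\log\lambda_n|\to\infty$, that is, if no subsequence of the parameters converges in $\mathbb R^N\times(0,\infty)$. Thus $g_n\to\infty$ if and only if $g_n^{-1}\to\infty$.

**Theorem.** *Let $u_n\in D(\Omega)$ satisfy $I(u_n)\to c$ and $I'(u_n)\to0$ in $D(\Omega)^*$. After passing to a subsequence, there are a critical point $v^0$ of $I$, an integer $k\ge0$, functions $v^1,\dots,v^k\in D\setminus\{0\}$, and rescalings $g_n^i=g_{z_n^i,\lambda_n^i}$ with $\lambda_n^i\to0$, such that*

$$\Big[u_n-v^0-\sum_{i=1}^kg_n^iv^i\Big]\to0,\qquad [u_n]^p\to\sum_{i=0}^k[v^i]^p,\qquad c=I(v^0)+\sum_{i=1}^kI_\infty(v^i).\tag{1}$$

*Moreover, $(g_n^i)^{-1}g_n^j\to\infty$ for $i\ne j$, and for each $i\ge1$ one of the following holds.*

- **(A)** *$z_n^i\in\Omega$, $\operatorname{dist}(z_n^i,\partial\Omega)/\lambda_n^i\to\infty$, and $v^i$ solves the limit problem in $\mathbb R^N$.*
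- **(B)** *$v^i$ solves the limit problem in a half-space.*

The main theorem of Brasco, Squassina and Yang [4, Theorem 1.1] assumes that $\partial\Omega$ is smooth and that

> **(NA)** the limit problem in a half-space has only the zero solution.

Its conclusion is (1), with bubbles that solve the limit problem in $\mathbb R^N$, scales $\lambda_n^i\to0$, and centres $z_n^i\in\Omega$ satisfying $\operatorname{dist}(z_n^i,\partial\Omega)\ge\lambda_n^i$. Since (NA) excludes (B), the theorem above contains theirs in full. We make no claim about whether (NA) holds.

### Previous proofs

The result goes back to Struwe [12] for the Laplacian. See Mercuri and Willem [9] for the $p$-Laplacian.

For fractional $s$ and general $p$, the only proof of this statement that we know is the one in [4]. It removes one bubble at a time and shows that each remainder is again a Palais–Smale sequence in $D(\Omega)$. This requires three groups of estimates.

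1. To find a nonzero bubble, it uses a Lévy concentration function and a nonlocal Caccioppoli inequality with tail terms.
2. To cut the bubble off inside $\Omega$, it uses a truncation lemma, Hardy's inequality, and an integrability theorem for solutions of the limit problem.
3. To preserve the Palais–Smale property, it uses a Brezis–Lieb splitting of the derivative of the functional in the dual norm.

The recent extensions to Hardy potentials [2, 3] also locate bubbles with concentration functions. They include the separation property $(g_n^i)^{-1}g_n^j\to\infty$.

For $p=2$ and constant $a$, Palatucci and Pisante [11] gave a shorter proof, which also allows half-space bubbles. It takes as its input Gérard's profile decomposition [7] for arbitrary bounded sequences in $\dot H^s$. Profile decompositions beyond Hilbert spaces can be obtained with wavelets [1].

### What is new

The contribution is a proof for all $p$ that needs neither items 1–3 nor a profile decomposition theorem.

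We consider only weak limits of rescalings of the *original* sequence. Each nonzero one solves the limit problem, so its norm is bounded below. Hence there is a *largest* family of separated bubbles. Maximality and a pointwise inequality force the remainder to vanish in $L^q$, and a scalar identity then gives convergence in $D$. The remainder never has to satisfy an equation or a boundary condition.

The individual devices are known. Testing the original sequence and closing with a scalar identity are done for $p=2$ in [11]. Separating bubbles through the group action is standard [13]. Lemma 1 is a refined Sobolev inequality of the kind found in [10, 14]. Its proof uses Hedberg's pointwise choice of a radius [8], as in a proof of the fractional Sobolev inequality usually attributed to Brezis.

## 2. Preliminaries

Write $(u)_B$ for the mean of $u$ over a ball $B$, and $B_R=B_R(0)$. Put

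$$e_u(x)=\int|\delta u(x,y)|^p\,dy,\qquad M(u)=\sup_{g\in G}\big|(g^{-1}u)_{B_1}\big|=\sup_{z,\lambda}\lambda^\alpha\big|(u)_{B_\lambda(z)}\big|.$$

Then $\int e_u=[u]^p$, and Hölder's inequality gives $M(u)\le C\|u\|_q$.

**Lemma 1.** *For $u\in D$ we have $\|u\|_q^q\le C\,M(u)^{q-p}[u]^p$, where $C=C(N,s,p)$.*

*Proof.* We may assume $u\neq0$, so that $0<M(u)<\infty$. If $u(x)\ne0$, choose $r$ with $M(u)r^{-\alpha}=|u(x)|/2$. Then $|(u)_{B_r(x)}|\le|u(x)|/2$, and Jensen's inequality gives

$$2^{-p}|u(x)|^p\le\big|u(x)-(u)_{B_r(x)}\big|^p\le\frac1{|B_r|}\int_{B_r(x)}|u(x)-u(y)|^p\,dy\le\frac{r^{sp}}{|B_1|}\,e_u(x).$$

Since $sp=\alpha(q-p)$, we have $r^{sp}=(2M(u)/|u(x)|)^{q-p}$. Hence $|u(x)|^q\le C\,M(u)^{q-p}e_u(x)$. Integrate in $x$. ∎

In particular, Sobolev's inequality $\|u\|_q\le C[u]$ holds. So $u\mapsto(u,\delta u)$ identifies $D$ with a closed subspace of $L^q\times L^p$, and $D$ is reflexive. We write $\rightharpoonup$ for weak convergence in $D$. For bounded sequences, it is equivalent to convergence in distributions.

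We quote the following classical facts.

- **Rellich's theorem** [6, Theorem 7.1]. For a ball $B$, bounded subsets of $W^{s,p}(B)$ are precompact in $L^p(B)$.
- **The Brezis–Lieb lemma** [5]. If $1<t<\infty$, $(f_n)$ is bounded in $L^t(\mathbb R^m)$, and $f_n\to f$ a.e., then $\|f_n\|_t^t=\|f\|_t^t+\|f_n-f\|_t^t+o(1)$. Recall that such a sequence also converges to $f$ weakly in $L^t$.

Suppose that $w_n\rightharpoonup w$. By Rellich's theorem, every subsequence has a further subsequence along which $w_n\to w$ a.e., and hence $\delta w_n\to\delta w$ a.e. It follows that

$$[w_n]^p=[w]^p+[w_n-w]^p+o(1),\qquad \|w_n\|_q^q=\|w\|_q^q+\|w_n-w\|_q^q+o(1).\tag{2}$$

In the same way, $J_p(\delta w_n)$, $J_q(w_n)$, $J_p(w_n)$ and $|w_n|^p$ converge weakly to the corresponding expressions in $w$, in $L^{p'}$, $L^{q'}$, $L^{q/(p-1)}$ and $L^{q/p}$ respectively. Since $sp/N+p/q=1$, we get, for every $\varphi\in D$,

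$$\langle I_\infty'(w_n),\varphi\rangle\to\langle I_\infty'(w),\varphi\rangle,\qquad \int aJ_p(w_n)\varphi\to\int aJ_p(w)\varphi,\qquad \int a|w_n|^p\to\int a|w|^p.\tag{3}$$

The next two lemmas are standard. We prove them for completeness.

**Lemma 2.** *Let $g_n=g_{z_n,\lambda_n}$.*

*(a) If $g_n\to\infty$ and $w\in D$, then $g_nw\rightharpoonup0$.*

*(b) If $w_n\rightharpoonup0$ and $g_nw_n\rightharpoonup v\ne0$, then $g_n\to\infty$.*

*Proof.* Let $\phi\in C_c^\infty(\mathbb R^N)$.

(a) We show that $\int(g_nw)\phi\to0$ for every $w\in L^q$. Since the $g_n$ are isometries of $L^q$, we may assume that $w$ is bounded and that $w$ and $\phi$ are supported in some $B_R$. The integral is then $O(\min\{\lambda_n^{N-\alpha},\lambda_n^{-\alpha}\})$, and it vanishes if $|z_n|>R(1+\lambda_n)$. Since $0<\alpha<N$, it tends to zero.

(b) Suppose that $(z_n,\lambda_n)$ converges in $\mathbb R^N\times(0,\infty)$ along a subsequence. Along it, $\phi_n=\lambda_n^{N-\alpha}\phi(z_n+\lambda_n\,\cdot)$ converges strongly in $L^{q'}$. Hence $\int(g_nw_n)\phi=\int w_n\phi_n\to0$. This gives $v=0$, a contradiction. ∎

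**Lemma 3.** *Let $E$ be $\mathbb R^N$ or an open half-space. Every $\varphi\in D(E)$ is a weak limit of functions in $D$ with compact support in $E$.*

*Proof.* Let $\eta(x)=(1-|x|)_+$. The function $e_\eta$ is bounded, because $|\eta(x)-\eta(y)|\le\min\{1,|x-y|\}$. It is also $O(|x|^{-N-sp})$ at infinity, so $e_\eta\in L^{N/sp}$. The identity $\delta(\eta u)=\eta(y)\,\delta u+u(x)\,\delta\eta$ and Hölder's inequality give

$$[\eta u]\le[u]+\|e_\eta\|_{N/sp}^{1/p}\|u\|_q\le C[u].$$

By scaling, $[\eta(\cdot/j)u]\le C[u]$ for all $j\geq1$, with the same $C$.

Let $\nu$ be the inner unit normal of $E$, or $\nu=0$ if $E=\mathbb R^N$. The functions $\varphi_j(x)=\eta(x/j)\varphi(x-\nu/j)$ have compact support in $E$, are bounded in $D$, and converge to $\varphi$ in $L^q$. Hence $\varphi_j\rightharpoonup\varphi$. ∎

## 3. Proof of the theorem

Put $F(u)=[u]^p-\mu\|u\|_q^q=\langle I_\infty'(u),u\rangle$.

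### Step 1. The weak limit

We have

$$\mu\Big(\frac1p-\frac1q\Big)\|u_n\|_q^q=I(u_n)-\frac1p\langle I'(u_n),u_n\rangle\le C(1+[u_n]).$$

Since $I(u_n)$ is bounded and $\big|\int a|u_n|^p\big|\le\|a\|_{N/sp}\|u_n\|_q^p$, it follows that

$$[u_n]^p\le C(1+\|u_n\|_q^q)\le C(1+[u_n]).$$

So $(u_n)$ is bounded, and we may assume that $u_n\rightharpoonup v^0\in D(\Omega)$. By (3), $I'(v^0)=0$ and

$$F(u_n)=\langle I'(u_n),u_n\rangle-\int a|u_n|^p\ \longrightarrow\ -\int a|v^0|^p=F(v^0).\tag{4}$$

### Step 2. Every bubble solves the limit problem

**Claim.** *Suppose that, along a subsequence, $g_n=g_{z_n,\lambda_n}\to\infty$ and $v_n:=g_n^{-1}u_n\rightharpoonup v\ne0$. Then $\lambda_n\to0$. If $d_n:=\operatorname{dist}(z_n,\partial\Omega)/\lambda_n\to\infty$, then $z_n\in\Omega$ for large $n$ and $v$ solves the limit problem in $\mathbb R^N$. Otherwise $v$ solves it in a half-space.*

The function $v_n$ vanishes outside $\Omega_n=(\Omega-z_n)/\lambda_n$. Choose $R$ with $\int_{B_R}|v|>0$. Since

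$$\int_{B_R}|v|+o(1)=\int_{B_R}|v_n|\le C\,|\Omega_n\cap B_R|^{1-1/q},$$

the measure $|\Omega_n\cap B_R|$ is bounded away from zero for large $n$. As $\Omega$ is bounded, this forces first $(\lambda_n)$ and then $(z_n)$ to be bounded. Since $g_n\to\infty$, we get $\lambda_n\to0$.

Suppose that $d_n\to\infty$. For large $n$, the ball $B_{d_n}$ meets $\Omega_n$ but not $\partial\Omega_n$, so $B_{d_n}\subset\Omega_n$. In particular $z_n\in\Omega$. In this case set $E=\mathbb R^N$.

Otherwise, along a further subsequence, there are $y_n\in\partial\Omega$ with $y_n\to y$ and $(z_n-y_n)/\lambda_n\to\xi$. Near $y$, write $\Omega=\{\rho>0\}$ with $\rho\in C^1$ and $\nabla\rho(y)\ne0$. Since $\rho(y_n)=0$,

$$\lambda_n^{-1}\rho(z_n+\lambda_nx)\to\nabla\rho(y)\cdot(x+\xi)\quad\text{locally uniformly in }x.$$

In this case set $E=\{x:\nabla\rho(y)\cdot(x+\xi)>0\}$.

In both cases, each compact subset of $E$ eventually lies in $\Omega_n$, and each compact subset of $\mathbb R^N\setminus\overline E$ eventually misses $\Omega_n$. The second property gives $v\in D(E)$.

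Let $\varphi\in D$ have compact support $K\subset E$. For large $n$ we have $g_n\varphi\in D(\Omega)$. Scale invariance and Hölder's inequality give

$$|\langle I_\infty'(v_n),\varphi\rangle|=|\langle I_\infty'(u_n),g_n\varphi\rangle|\le\|I'(u_n)\|_{D(\Omega)^*}[\varphi]+\|a\|_{L^{N/sp}(z_n+\lambda_nK)}\|u_n\|_q^{p-1}\|\varphi\|_q .$$

The right side tends to zero, because $I'(u_n)\to0$ and the set $z_n+\lambda_nK$ has measure $\lambda_n^N|K|\to0$. By (3), $\langle I_\infty'(v),\varphi\rangle=0$. Since $I_\infty'(v)\in D^*$, Lemma 3 extends this to all $\varphi\in D(E)$. This proves the claim.

Taking $\varphi=v$ gives $[v]^p=\mu\|v\|_q^q\le C[v]^q$. Since $q>p$, every $v$ as in the claim satisfies

$$F(v)=0,\qquad [v]^p\ge\kappa,\tag{5}$$

where $\kappa=\kappa(N,s,p,\mu)>0$.

### Step 3. There is a largest family of bubbles

Set $g_n^0=\mathrm{id}$. A *$k$-family* consists of a subsequence of $(u_n)$, sequences $(g_n^1),\dots,(g_n^k)$ in $G$, and nonzero $v^1,\dots,v^k\in D$ such that, along the subsequence,

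$$(g_n^i)^{-1}u_n\rightharpoonup v^i\quad(0\le i\le k),\qquad (g_n^i)^{-1}g_n^j\to\infty\quad(0\le i,j\le k,\ i\ne j).\tag{6}$$

Step 1 provides a $0$-family. Given any $k$-family, put

$$r_n^j=u_n-\sum_{0\le i<j}g_n^iv^i\quad(0\le j\le k+1),\qquad r_n=r_n^{k+1}.$$

For $j\le k$, (6) and Lemma 2(a) give $(g_n^j)^{-1}r_n^j\rightharpoonup v^j$. By (2) and scale invariance,

$$[r_n^j]^p=[v^j]^p+[r_n^{j+1}]^p+o(1),$$

and likewise for $\|\cdot\|_q^q$. Summing over $j$ yields

$$[u_n]^p=\sum_{i=0}^k[v^i]^p+[r_n]^p+o(1),\qquad \|u_n\|_q^q=\sum_{i=0}^k\|v^i\|_q^q+\|r_n\|_q^q+o(1).\tag{7}$$

Since $g_n^0=\mathrm{id}$, (6) includes $g_n^j\to\infty$ for $j\ge1$. So Step 2 applies to $v^1,\dots,v^k$, and (5) and (7) give $k\kappa\le\sup_n[u_n]^p$. We may therefore **fix a $k$-family with $k$ as large as possible**, and work along its subsequence.

### Step 4. The remainder vanishes in $L^q$

Suppose that $\|r_n\|_q\not\to0$. Since $(r_n)$ is bounded in $D$, Lemma 1 gives $\varepsilon>0$ and $h_n\in G$ with $|(h_n^{-1}r_n)_{B_1}|\ge\varepsilon$ along a subsequence. Along a further subsequence, $h_n^{-1}r_n\rightharpoonup v$. Then $|(v)_{B_1}|\ge\varepsilon$, so $v\ne0$.

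For each $0\le i\le k$, (6) and Lemma 2(a) give $(g_n^i)^{-1}r_n\rightharpoonup0$. Applying $h_n^{-1}g_n^i$ to this sequence produces the nonzero weak limit $v$. So $h_n^{-1}g_n^i\to\infty$ by Lemma 2(b). By Lemma 2(a) again,

$$h_n^{-1}u_n=h_n^{-1}r_n+\sum_{i=0}^kh_n^{-1}g_n^iv^i\rightharpoonup v.$$

Adding $(h_n)$ and $v$ produces a $(k+1)$-family, which contradicts maximality. Hence $\|r_n\|_q\to0$.

### Step 5. The remainder vanishes in $D$

By (7), (5) and (4),

$$[r_n]^p-\mu\|r_n\|_q^q=F(u_n)-\sum_{i=0}^kF(v^i)+o(1)=F(u_n)-F(v^0)+o(1)\to0.$$

With Step 4, this gives $[r_n]\to0$, the first assertion of (1). The second follows from (7). For the third, (7) and (3) give

$$c=\lim_{n\to\infty} I(u_n)=\sum_{i=0}^kI_\infty(v^i)+\frac1p\int a|v^0|^p=I(v^0)+\sum_{i=1}^kI_\infty(v^i).$$

The separation of the rescalings is part of (6). Step 2 gives $\lambda_n^i\to0$ and, after discarding finitely many $n$, the alternative (A) or (B). ∎

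## 4. The radial case

The radial theorem [4, Theorem 1.3] follows as well, with no need for radial embedding theorems.

**Corollary.** *In the theorem, suppose that $N\ge2$, that $\Omega$ is a ball centred at $0$, and that the $u_n$ are radial. Then (1) holds with all $z_n^i=0$, all $v^i$ radial, and $v^1,\dots,v^k$ solving the limit problem in $\mathbb R^N$. Assumption (NA) is not needed.*

*Proof.* The weak limit $v^0$ is radial. Fix $i\ge1$ and drop it from the notation. By (6) and weak lower semicontinuity, there are $R,\varepsilon>0$ with

$$\int_{B_{R\lambda_n}(z_n)}|u_n|^q\ge\varepsilon\quad\text{for large }n.$$

If $|z_n|/\lambda_n$ were unbounded, these balls would have arbitrarily many pairwise disjoint rotated copies, since $N\ge2$. Each copy carries the same integral, which contradicts the bound on $\|u_n\|_q$. So we may assume that $z_n/\lambda_n\to\xi$.

Put $\tilde v=v(\cdot-\xi)$. By continuity of translations in $L^p(\mathbb R^{2N})$ and in $L^{q'}(\mathbb R^N)$,

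$$[g_nv-g_{0,\lambda_n}\tilde v]=[v(\cdot-z_n/\lambda_n)-\tilde v]\to0,\qquad g_{0,\lambda_n}^{-1}u_n=(g_n^{-1}u_n)(\cdot-z_n/\lambda_n)\rightharpoonup\tilde v.$$

The first limit allows us to replace $(g_n,v)$ by $(g_{0,\lambda_n},\tilde v)$ in (1). The second shows that $\tilde v$ is radial. Since $\operatorname{dist}(0,\partial\Omega)/\lambda_n\to\infty$, Step 2 shows that $\tilde v$ solves the limit problem in $\mathbb R^N$. ∎

**Remark.** On a general $\Omega$, if the negative parts of $u_n$ tend to zero in $L^q$, then (6) gives $v^i\ge0$ for all $i$. To exclude (B) in that case, it suffices to assume (NA) for nonnegative solutions.
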